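\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\sm}{\smallsetminus}
\newcommand{\step}[2]{\medskip\noindent(#1)\ \emph{#2}\par\smallskip}

\title{Stable sets in \{ISK4,wheel\}-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph \emph{\{ISK4,wheel\}-free} if no induced subgraph of it is a subdivision of $K_4$, and no vertex outside a chordless cycle has three or more neighbors on that cycle. Milani\v c, Penev, and Trotignon showed that the maximum weight of a stable set in an $n$-vertex \{ISK4,wheel\}-free graph, or trigraph, can be computed in $O(n^7)$ time. We give a short proof of their theorem, including the decomposition theorem behind it. The only result that we import is an algorithm for maximum weight matching. Our algorithm runs in $O(n^5)$ time and also returns an optimal stable set.
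\end{abstract}

\section{Introduction}

We consider only finite simple graphs, and $n$ denotes the number of vertices of the input. An induced subdivision of $K_4$ is called an \emph{ISK4}. A \emph{wheel} is obtained from a chordless cycle, possibly a triangle, by adding a vertex with three or more neighbors on it. A graph is \emph{\{ISK4,wheel\}-free} if neither occurs in it as an induced subgraph.

L\'ev\^eque, Maffray, and Trotignon~\cite{LMT} showed that these graphs decompose into simple pieces along cliques and cutsets of size two. Milani\v c, Penev, and Trotignon~\cite{MPT} then gave an $O(n^7)$-time algorithm for the maximum weight of a stable set. Their theorem holds for \emph{trigraphs}, which have optional edges that record the parts already cut off. For graphs, they deduced an $O(n^8)$-time algorithm that finds an optimal set. We prove that an optimal set can be found in $O(n^5)$ time in both settings (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).

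The proof in~\cite{MPT}, which is the only earlier one that we know of, has two long parts. The first is a decomposition theorem for trigraphs. It is proved in a separate manuscript~\cite{MPTdec}, which follows~\cite{LMT} and requires a study of attachments to prisms and a series of lemmas on cyclically 3-connected graphs. We derive it from one observation: \emph{a connected set disjoint from a hole never has exactly three neighbors on the hole}. In a 3-connected graph with no clique-cutset, other than a complete bipartite graph, this quickly excludes thetas and then claws, and what remains is a line graph. Prisms, series-parallel graphs, and treewidth play no role.

The second long part is a calculus of weights, in which non-negativity and further inequalities must be preserved at each step. We drop these constraints and maximize a quadratic polynomial with coefficients of arbitrary sign. Since every function of two Boolean variables is such a polynomial, passing across a cutset becomes a matter of interpolation.

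Several ingredients come from earlier work. Trigraphs are due to Chudnovsky~\cite{Chu}. From~\cite{MPT} we keep the plan of repeatedly splitting off a basic block, and our two matching gadgets are parts of the gem gadget used there. Eliminating variables from a polynomial is the classical method of Hammer and Rudeanu~\cite{HR}; see also~\cite{CHJ}. Lemma~\ref{lem:three} is a form of the folklore description of a minimal connection between three vertices. Our observation on holes strengthens, for wheel-free graphs, the fact that no vertex of an ISK4-free graph is ``linked'' to a hole (see~\cite{CLSSTV}). In the proof of Theorem~\ref{thm:dec}, step (1) is a known argument~\cite{ACST,MPTdec}, step (3) follows the outline of the corresponding step of~\cite{LMT}, and the first half of step (5) is the star cutset argument of Diot, Radovanovi\'c, Trotignon, and Vu\v skovi\'c~\cite{DRTV}, whose structure theorem covers the theta-free case.

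The paper is organized as follows. Section~\ref{s:tri} fixes the terminology, and Section~\ref{s:weights} shows how weights pass across a cutset. Section~\ref{s:dec} proves the decomposition theorem and finds a basic block. Section~\ref{s:basic} solves the problem for basic trigraphs, and Section~\ref{s:main} assembles the algorithm.

\section{Trigraphs}\label{s:tri}

We regard a \emph{trigraph} as a graph in which each edge is labeled \emph{strong} or \emph{weak}. These edges are, respectively, the strongly adjacent and the semi-adjacent pairs of~\cite{MPT}. An ordinary graph has only strong edges. A set of vertices is \emph{stable} if it contains no strong edge. All other notions, such as adjacency, paths, cliques, and connectivity, refer to edges of both kinds. A \emph{realization} of a trigraph is a graph obtained by deleting some of its weak edges (possibly none) and forgetting the labels. A trigraph is \emph{\{ISK4,wheel\}-free} if each of its realizations is.

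We identify paths, cycles, and components with their vertex sets when convenient. The interior of a path $P$ is denoted by $P^*$. For a set $F$ of vertices, $N(F)$ is the set of \emph{neighbors of $F$}, that is, of vertices outside $F$ that are adjacent to a vertex of $F$. A \emph{cutset} of $G$ is a set $C$, possibly empty, such that $G\sm C$ has at least two components. A triangle is \emph{strong} if its three edges are. A set of vertices is \emph{small} if it has size at most two or is a strong triangle.

A \emph{hole} is a chordless cycle of length at least four. A \emph{theta} is a subdivision of $K_{2,3}$. A \emph{subdivided wheel} is the union of a cycle (the \emph{rim}) and at least three paths (the \emph{spokes}) that start at a common vertex off the rim (the \emph{center}), are otherwise disjoint, and meet the rim exactly in their last vertices.

\begin{proposition}\label{prop:sub}
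A graph is \{ISK4,wheel\}-free if and only if it has no induced subdivided wheel.
\end{proposition}

\begin{proof}
ISK4s and wheels are subdivided wheels. Conversely, consider a smallest induced subdivided wheel. If it has three spokes, it is an ISK4. If it has more, then no spoke has interior vertices, as these could be deleted, and so it is a wheel.
\end{proof}

A non-empty connected set $A\subseteq V(G)$ is \emph{removable} if $C=N(A)$ is small and any two vertices of $C$ are joined by a path in $G\sm A$. For instance, each component of $G$ is removable. Given such a set, let $G^+$ be obtained from $G$ by adding a weak edge $cc'$ if $C$ consists of two non-adjacent vertices $c,c'$, and let $G^+=G$ otherwise. Then $C$ is a clique of $G^+$, and $G^+$ has the same stable sets as $G$. The \emph{blocks} of $G$ with respect to $A$ are
\[
G_A=G^+[A\cup C]\qquad\text{and}\qquad G_B=G^+\sm A.
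\]

\begin{proposition}\label{prop:blocks}
If $G$ is \{ISK4,wheel\}-free, then so are its blocks with respect to any removable set $A$.
\end{proposition}

\begin{proof}
Suppose that a realization of a block has an induced subdivided wheel $W$. Then $W$ uses the added edge $cc'$. Take a shortest path of $G$ from $c$ to $c'$, chosen in $G\sm A$ if the block is $G_A$, and in $G[A\cup C]$ if it is $G_B$. Its interior lies outside the block and has no neighbors in the block except $c$ and $c'$. Replacing the edge $cc'$ of $W$ by this path gives an induced subdivided wheel in a realization of $G$, contrary to Proposition~\ref{prop:sub}.
\end{proof}

\section{Quadratic weights on trigraphs}\label{s:weights}

A \emph{quadratic weight} on a trigraph $G$ is a polynomial
\[
f=f_0+\sum_{v\in V(G)}f_vx_v+\sum_{uv\text{ weak}}f_{uv}x_ux_v
\]
with integer coefficients of any sign. For $S\subseteq V(G)$, we write $f(S)$ for its value at the incidence vector of $S$. A stable set is \emph{optimal} if it maximizes $f$ among all stable sets.

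\begin{lemma}\label{lem:elim}
Let $f$ be a quadratic weight on $G$, let $A$ be removable, and let $C=N(A)$. Let $g$ be the sum of the terms of $f$ that involve a vertex of $A$. For each stable set $T\subseteq C$, let $S_T$ maximize $g$ among the stable sets of $G_A$ whose intersection with $C$ is $T$. From these sets one can compute, in $O(n^2)$ time, a quadratic weight $f'$ on $G_B$ such that every stable set $S'$ of $G_B$ satisfies
\begin{equation}\tag{$*$}\label{eq:elim}
f'(S')=\max\{f(S)\mid S\text{ is stable in }G\text{ and }S\sm A=S'\}.
\end{equation}
The maximum is attained by $S=S'\cup S_{S'\cap C}$.
\end{lemma}

\begin{proof}
Set $\varphi(T)=g(S_T)$ and
\[
p=\varphi(\emptyset)+\sum_{c\in C}\bigl(\varphi(\{c\})-\varphi(\emptyset)\bigr)x_c.
\]
If $C=\{c,c'\}$ is a stable set of size two, so that $cc'$ is a weak edge of $G_B$, add to $p$ the term
\[
\bigl(\varphi(C)-\varphi(\{c\})-\varphi(\{c'\})+\varphi(\emptyset)\bigr)x_cx_{c'}.
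\]
In all other cases, stable subsets of $C$ have size at most one. Thus $p(T)=\varphi(T)$ for every stable $T\subseteq C$. Put $f'=f-g+p$.

Let $S'$ be stable in $G_B$, and let $T=S'\cap C$. The sets $S$ in~\eqref{eq:elim} are exactly the sets $S'\cup U$, where $U$ is stable in $G_A$ and $U\cap C=T$. For these sets, $f(S)=(f-g)(S')+g(U)$. This is largest for $U=S_T$, when it equals $f'(S')$.
\end{proof}

\section{Decomposition theorem}\label{s:dec}

\begin{lemma}\label{lem:three}
Let $F$ be a connected set in a graph $G$, and let $a,b,c\in N(F)$ be distinct. After possibly permuting $a,b,c$, there are disjoint paths $P$ from $a$ to $b$ and $Q$ from $c$ to a vertex $q$ (possibly $q=c$), both contained in $F\cup\{a,b,c\}$, such that:
\begin{itemize}
\item $q$ has a neighbor in $P^*$;
\item every edge of $G[P\cup Q]$ is an edge of $P$ or $Q$, or joins $q$ to $P^*$, or joins two of $a,b,c$.
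\end{itemize}
\end{lemma}

\begin{proof}
We may delete the edges among $a,b,c$. Let $P$ be a shortest path from $a$ to $b$ with interior in $F$. Let $Q$ be a shortest path in $F\cup\{c\}$ from $c$ to a vertex that has a neighbor in $P^*$; it is disjoint from $P$. If neither $a$ nor $b$ has a neighbor in $Q$, we are done. Otherwise, let $r$ be the first vertex of $Q$ adjacent to one of them, say to $a$; note that $r\neq c$. Let $P'$ be a shortest path from $c$ to $b$ in $G[P\cup Q]\sm a$. Since $Q$ is chordless and its vertices before $r$ have no neighbors in $P$, the interior of $P'$ contains $r$. So $P'$ and the one-vertex path $a$ are as required.
\end{proof}

\begin{lemma}\label{lem:key}
Let $Z$ be a chordless cycle in an \{ISK4,wheel\}-free trigraph $G$. If a connected set $F$ disjoint from $Z$ has exactly three neighbors in $Z$, then $Z$ is a strong triangle. In particular, $Z$ is not a hole.
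\end{lemma}

\begin{proof}
The three neighbors $a,b,c$ divide $Z$ into arcs $Z_{ab},Z_{bc},Z_{ca}$. Take $P,Q,q$ from Lemma~\ref{lem:three}, and let $W=G[Z\cup P\cup Q]$. The edges of $W$ are those of $Z$, $P$, and $Q$, together with $k\geq1$ edges from $q$ to $P^*$. If $q=c$ or $k=1$, then $W$ is a subdivided wheel with center $c$ and rim $P\cup Z_{ab}$, which is impossible.

So $q\neq c$ and $k\geq2$. Deleting the edges and interior vertices of any one arc from $W$ now leaves a subdivided wheel with center $q$ and $k+1$ spokes. Its rim is $P\cup Z_{bc}\cup Z_{ca}$ if the deleted arc is $Z_{ab}$, and $P\cup Z_{ab}$ otherwise. Unless the deleted arc is a single strong edge, this subdivided wheel is induced in a realization of $G$. Hence all three arcs are strong edges.
\end{proof}

Call a trigraph \emph{basic} if one of the following holds:
\begin{itemize}
\item[(a)] it has at most three vertices;
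\item[(b)] it is complete bipartite, and all its edges are strong;
\item[(c)] all its triangles are strong, each edge lies in exactly one maximal clique, and each vertex lies in exactly two.
\end{itemize}
The next theorem is a slightly sharper form of the decomposition theorem of~\cite{MPTdec}.

\begin{theorem}\label{thm:dec}
An \{ISK4,wheel\}-free trigraph $G$ with no small cutset is basic.
\end{theorem}

\begin{proof}
We may assume that $G$ has at least four vertices, and so it is 3-connected.

\step{1}{Every edge lies in at most one triangle.}
Suppose that adjacent vertices $u,v$ have two common neighbors $a,b$. Take a shortest path from $a$ to $b$ in $G\sm\{u,v\}$, and let $P$ be its shortest initial segment such that both $u$ and $v$ have a neighbor in $P\sm a$. For one of them, say $v$, the only such neighbor is the last vertex of $P$. Then $P\cup\{v\}$ induces a chordless cycle on which $u$ has at least three neighbors, a contradiction.

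\step{2}{Every triangle is strong, and no clique is a cutset.}
Let $Z$ be a triangle and $F$ a component of $G\sm Z$. By 3-connectivity $N(F)=Z$, so $Z$ is strong by Lemma~\ref{lem:key}. As $G$ contains no $K_4$, every clique is small.

\step{3}{If $G$ has an induced $K_{3,3}$, then $G$ satisfies \textup{(b)}.}
Let $X,Y$ be the sides of a maximal induced complete bipartite subgraph with $|X|,|Y|\geq3$. All its edges are strong, because $K_{3,3}$ minus an edge is a subdivision of $K_4$. Suppose that $X\cup Y\neq V(G)$. A component of $G\sm(X\cup Y)$ has at least three neighbors, two of which lie on the same side. So we may choose a shortest path $P$ with two distinct ends on the same side and with interior outside $X\cup Y$. Say that its ends are $x_1,x_2\in X$.

There are $x\in X$ and $y\in Y$ with no neighbors in $P^*$. Indeed, if $P^*$ is a single vertex, then this vertex has no neighbor in $Y$ by (1), and hence has a non-neighbor in $X$ by the maximality of $X\cup Y$. If $|P^*|\geq2$, then at most two vertices of each side have neighbors in $P^*$, since among three such vertices, two would have neighbors in a common proper subpath of $P^*$, contrary to the choice of $P$.

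Now $P\cup\{y\}$ induces a hole. A vertex $y'\in Y\sm\{y\}$ is adjacent to $x_1$ and $x_2$, and so, as $G$ is wheel-free, to no other vertex of this hole. Thus the connected set $\{x,y'\}$ has exactly three neighbors on the hole, namely $x_1,x_2,y$, contrary to Lemma~\ref{lem:key}. This proves (3), and we assume from now on that $G$ has no induced $K_{3,3}$.

\step{4}{$G$ has no induced theta.}
Suppose that three paths $P_1,P_2,P_3$ between $a$ and $b$ form an induced theta. As $\{a,b\}$ is not a cutset, some path $Q$ disjoint from the theta has neighbors in at least two of $P_1^*,P_2^*,P_3^*$. Choose $Q$ as short as possible.

If $Q$ has neighbors in all three, then by minimality it is a single vertex. Since $G$ is wheel-free, this vertex has exactly one neighbor in each $P_i^*$ and is adjacent to neither $a$ nor $b$. Together with the theta, it induces a subdivision of $K_{3,3}$. At least one edge is subdivided, and deleting the vertices that subdivide it leaves an ISK4, a contradiction.

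So we may assume that $Q$ has neighbors in $P_1^*$ and $P_2^*$, but not in $P_3^*$. By minimality, only one vertex $r$ of $Q$ has neighbors in $P_1^*$. Consider the hole $Z=P_1\cup P_3$ and the connected set $F=Q\cup P_2^*$. The neighbors of $F$ in $Z$ are $a$, $b$, and the neighbors of $r$ in $P_1^*$. By Lemma~\ref{lem:key}, $r$ has at least two neighbors in $P_1^*$. As $G$ is wheel-free, it has exactly two, and it is adjacent to neither $a$ nor $b$.

Let $R$ be a shortest path in $F$ from $r$ to a vertex $s$ adjacent to $a$ or $b$; thus $s\neq r$. If $s$ is adjacent to just one of $a,b$, then $R$ has exactly three neighbors in $Z$. If $s$ is adjacent to both, then $P_3\cup\{s\}$ induces a hole on which the connected set $P_1^*\cup(R\sm s)$ has exactly three neighbors, namely $a,b,s$. Both cases contradict Lemma~\ref{lem:key}.

\step{5}{No vertex has three pairwise non-adjacent neighbors.}
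Suppose that $v$ has such neighbors $a,b,c$. By (1), $G[N(v)]$ has maximum degree at most one, and so it is disconnected. Since $\{v\}$ is not a cutset, $G\sm(N(v)\cup\{v\})$ has a component $D$.

We claim that $N(D)=N(v)$. Otherwise, $G\sm(N(D)\cup\{v\})$ has a component $E$ other than $D$. By (2), the cutset $N(E)$ contains two non-adjacent vertices $x,y$. As $N(D)\subseteq N(v)$, neither of them is $v$, and so both lie in $N(D)$. Shortest paths from $x$ to $y$ through $D$ and through $E$ form a hole. Together with $v$, this hole induces a theta or a wheel. This contradiction proves the claim.

Apply Lemma~\ref{lem:three} to $D$ and $a,b,c$, and let $k\geq1$ be the number of neighbors of $q$ in $P^*$. The set $P\cup\{v\}$ induces a hole, so $k\leq2$. The path $Q$ has exactly $k+1$ neighbors on this hole, so $k=1$ by Lemma~\ref{lem:key}. But then $P\cup Q\cup\{v\}$ induces a theta, contrary to (4). This proves (5).

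\medskip
For every vertex $v$, the graph $G[N(v)]$ has at least three vertices, and by (1) its components are single vertices or edges. By (5), it has exactly two components. Together with (2), this gives (c).
\end{proof}

\begin{lemma}\label{lem:extreme}
Given a non-null \{ISK4,wheel\}-free trigraph $G$, one can find in $O(n^4)$ time a removable set $A$ such that $G_A$ is basic.
\end{lemma}

\begin{proof}
Let $A$ be a smallest removable set, and let $C=N(A)$. Suppose that $G_A$ has a small cutset, and let $C'$ be a minimal one. Subsets of small sets are small, so every component of $G_A\sm C'$ has neighborhood $C'$ in $G_A$. Since $C$ is a clique of $G_A$, one of these components, say $A'$, is disjoint from $C$. Thus $A'\subseteq A$, and in $G$ the set $A'$ is connected and has the small neighborhood $C'$. Any two vertices of $C'$ are joined in $G_A\sm A'$ through another component. They are therefore joined in $G\sm A'$, because the added edge, if any, can be replaced by a path of $G\sm A$. So $A'$ is removable, whence $A'=A$ and $C'=C$. But $G_A\sm C$ is connected, a contradiction. By Proposition~\ref{prop:blocks} and Theorem~\ref{thm:dec}, $G_A$ is basic.

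It remains to find $A$. Since $G$ is wheel-free, the neighborhood of each vertex induces a forest. Hence there are $O(n^2)$ triangles and $O(n^2)$ small sets, and we can list them in $O(n^3)$ time. For each small set $C$, we compute in $O(n^2)$ time the components of $G\sm C$ whose neighborhood is exactly $C$. Such a component is removable if and only if $C$ is a clique or there is a second such component. Every removable set arises in this way, and we keep a smallest one.
\end{proof}

\section{Finding an optimal stable set in a basic trigraph}\label{s:basic}

We use the following classical result~\cite{Edm,Gab}: a maximum weight matching in an $m$-vertex graph with integer edge weights can be found in $O(m^3)$ time. (Edges of negative weight can be discarded.) As in~\cite{MPT}, an arithmetic operation counts as one step.

\begin{lemma}\label{lem:basic}
Given a basic trigraph $G$, a quadratic weight $f$ on $G$, a set $C\subseteq V(G)$, and a stable set $T\subseteq C$, one can find in $O(n^3)$ time a stable set $S$ that maximizes $f$ subject to $S\cap C=T$.
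\end{lemma}

\begin{proof}
Let $M$ be one more than the sum of the absolute values of the coefficients of $f$. Add $M$ to $f_v$ for $v\in T$, and subtract $M$ from $f_v$ for $v\in C\sm T$. It now suffices to find an optimal stable set. In case (a), we try all subsets. In case (b), $f$ has no quadratic terms and each stable set lies in one side, so we take the vertices with positive coefficient in one side or in the other, whichever is better. Both cases can be recognized in $O(n^2)$ time.

In case (c), each weak edge is a maximal clique, and all other maximal cliques have only strong edges. Build a graph $H$ with two nodes $e_u,e_v$ for each weak edge $e=uv$, and one node for each other maximal clique. For each $v\in V(G)$, add an edge $\hat v$ of weight $f_v$ between the nodes of the two maximal cliques that contain $v$, using the node $e_v$ when the clique is a weak edge $e$. Distinct edges $\hat u,\hat v$ meet if and only if $uv$ is a strong edge. So $S$ is stable if and only if $\hat S=\{\hat v\mid v\in S\}$ is a matching.

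Next, for each weak edge $e=uv$, put $t=f_{uv}$ and modify $H$ as follows.
\begin{itemize}
\item If $t\geq0$, add an auxiliary edge $e_ue_v$ of weight $t$, and increase the weights of $\hat u$ and $\hat v$ by $t$.
\item If $t<0$, add a new node, and join it to $e_u$ and $e_v$ by auxiliary edges of weight $-t$.
\end{itemize}
The auxiliary edges of $e$ meet no edges other than each other, $\hat u$, and $\hat v$. Fix a stable set $S$, and extend $\hat S$ by auxiliary edges to a matching that is as heavy as possible. According as $S$ contains zero, one, or two of $u,v$, the modification made for $e$ contributes $t,t,2t$ in the first case, and $-t,-t,0$ in the second. In both cases, this is $|t|+tx_ux_v$, where $x$ is the incidence vector of $S$. The extended matching therefore has weight
\[
f(S)-f_0+\sum_{uv\text{ weak}}|f_{uv}|,
\]
which differs from $f(S)$ by a constant. Hence the non-auxiliary edges of a maximum weight matching of $H$ give an optimal stable set. Since $H$ has $O(n)$ nodes, it can be built and this matching found in $O(n^3)$ time.
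\end{proof}

\section{Finding an optimal stable set in an \{ISK4,wheel\}-free trigraph}\label{s:main}

\begin{theorem}\label{thm:main}
Some algorithm meets the specification below.
\begin{itemize}
\item Input: an $n$-vertex \{ISK4,wheel\}-free trigraph $G$ and a quadratic weight $f$ on $G$.
\item Output: a stable set of $G$ that maximizes $f$.
\item Running time: $O(n^5)$.
\end{itemize}
\end{theorem}

\begin{proof}
If $G$ is null, return $\emptyset$. Otherwise, use Lemma~\ref{lem:extreme} to find a removable set $A$ such that $G_A$ is basic, and let $C=N(A)$. The polynomial $g$ of Lemma~\ref{lem:elim} is a quadratic weight on $G_A$, and $C$ has at most four stable subsets $T$. Compute the sets $S_T$ by Lemma~\ref{lem:basic}, and then $f'$ by Lemma~\ref{lem:elim}. By Proposition~\ref{prop:blocks}, we may recursively find an optimal stable set $S'$ of $(G_B,f')$. Return $S'\cup S_{S'\cap C}$, which is optimal by Lemma~\ref{lem:elim}. Each round takes $O(n^4)$ time and removes at least one vertex, so the total time is $O(n^5)$.
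\end{proof}

The numbers involved remain of polynomial length. Indeed, by~\eqref{eq:elim}, each value that a weight in the recursion takes on a stable set is a value of the input weight, and each coefficient is a signed sum of at most four such values.

Finally, we recover the main theorem of~\cite{MPT}. A \emph{weighted trigraph} $(G,w)$ in the sense of that paper has a non-negative integer $w(u)$ for each vertex $u$, and non-negative integers $w(u,v),w(v,u)\leq w(uv)$ for each weak edge $uv$. The weight of a set with incidence vector $x$ is
\begin{multline*}
\sum_{u\in V(G)}w(u)x_u+\sum_{uv\text{ weak}}\Bigl(w(u,v)\,x_u(1-x_v)+w(v,u)\,x_v(1-x_u)\\
{}+w(uv)(1-x_u)(1-x_v)\Bigr),
\end{multline*}
and $\alpha(G,w)$ is the maximum weight of a stable set. Expanding the products gives a quadratic weight, so Theorem~\ref{thm:main} applies.

\begin{corollary}\label{cor:main}
Given an $n$-vertex weighted \{ISK4,wheel\}-free graph or trigraph $(G,w)$, one can compute $\alpha(G,w)$, together with a stable set of that weight, in $O(n^5)$ time.
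\end{corollary}

\end{document}
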